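\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\na}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\rinj}{r_{\rm inj}}

\title{\bf Zeroes of vector fields and Riemannian averaging:
short proofs of Groisser's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Groisser's contraction theorem for the maps
$p\mapsto\exp_p(Y_p)$, among them the Newton map of a vector field on a
Riemannian manifold. All of Groisser's constants are read off from one
variation-of-constants formula. Convergence of the Riemannian averaging
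algorithm turns out not to need the contraction theorem: we prove it,
under a weaker restriction on the data than that theorem yields, by
looking at the first moment at which a step would leave a ball.

We also correct two clauses in the original statement of the contraction
theorem.
\end{abstract}

\section{Introduction.}

This article concerns the following way of locating a zero of a vector
field $Y$ on a Riemannian manifold $M$: from a point $p$, follow the
geodesic with initial velocity $Y_p$ for unit time, and repeat. That is,
one iterates
\[
\Psi_Y(p)=\exp_p(Y_p).
\]
Groisser \cite{G}, motivated by the averaging of shapes in statistics,
showed that $\Psi_Y$ is a contraction when $Y$ is small and its
covariant derivative $\na Y$ is close to $-I$. The choice
$Y=-(\na X)^{-1}X$ gives Newton's map $\Phi_X$ for a vector field $X$,
and leads to the following result (\cite{G}, Theorem 1.2, with the
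assumptions on the geometry made explicit).

\begin{theorem}\label{qual}
Let $U\subset M$ be a connected open set on which the injectivity radius
has a positive lower bound, and suppose that the curvature is bounded
within some fixed distance of $U$. Let $X$ satisfy $\|X\|\le\e$,
$\|(\na X)^{-1}\|\le k_1^{-1}$ and $\|\na\na X\|\le k_2$ on $U$. If
$\e/k_1$ and $k_2/k_1$ are small enough, then $\Phi_X$ is a contraction
from $U$, with its path metric, to $M$. If moreover $U$ is a ball and
$X$ is small enough at its center, then $\Phi_X$ preserves $U$, and
every orbit converges to the only zero of $X$ in $U$.
\end{theorem}

The main theorem of \cite{G}, numbered 2.8 there, is a version of this
for all the maps $\Psi_Y$, with explicit constants. It is Theorem
\ref{main} below. The original proof differentiates $\Psi_Y$ using the
horizontal-vertical splitting of $T(TM)$. It bounds one part of the
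derivative by summing a series of iterated integrals, and the other by
Rauch comparison. We instead subtract from the relevant Jacobi field its
Euclidean model $(1-t)v$ and apply variation of constants once. The
resulting formula (\ref{voc}) replaces both the splitting and the
series, and gives the general constant as well as the sharper one for
locally symmetric spaces. Because it holds at every time $t$, it also
shows that the geodesics followed by the algorithm stay in the ball on
which the curvature is controlled, a point not addressed in \cite{G}.
The convexity-type hypothesis placed on that ball in \cite{G} is not
needed.

Two clauses of Theorem 2.8 of \cite{G} are false if read literally. On
a general domain $U$, the derivative bound requires the curvature bounds
along the geodesics just mentioned, and not only on $U$. Uniqueness of
the zero in all of $U$ requires more than connectedness. Apart from
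these two corrections, Theorem \ref{main} contains the whole of the
original statement.

The principal application is to a probability measure $\mu$ on a set
$Q\subset M$. Its {\em centers of mass} are the zeroes of
\begin{equation}\label{yq}
Y_Q(p)=\int_Q\exp_p^{-1}(q)\,d\mu(q),
\end{equation}
and the {\em averaging algorithm} iterates $\Psi_Q=\Psi_{Y_Q}$.

\begin{cor}\label{avgcor}
Suppose that the sectional curvatures of $M$ lie in $[\delta,\Delta]$,
and let $r_1>0$. There is a number $D_*=D_*(\delta,\Delta,r_1)>0$, no
smaller than the $D_{\rm crit}$ of {\rm\cite{G}}, Corollary 1.4, with
the following property. If ${\rm diam}(Q)<D_*$ and the convexity radius
at some point of $Q$ is at least $r_1$, then $\mu$ has a primary center
of mass, and the averaging algorithm converges to it from every point of
$Q$.
\end{cor}

Here the simplification is greater. Our proof does not differentiate
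$\Psi_Q$. It uses no fixed-point theorem, no prior existence or
uniqueness theorem for centers of mass, and no analysis of critical
radii. The idea is that along a step of the algorithm $Y_Q$ remains
nearly a nonnegative multiple of the velocity, so a step cannot leave a
ball on whose boundary $Y_Q$ points sufficiently far inward.

The ingredients have all appeared before. Inequality (\ref{along}) below
comes from the computation that Groisser uses to estimate convergence
rates (\cite{G}, Proposition 5.1); what we add is its use to confine the
iterates. Karcher \cite{K} used the inward-pointing property of $Y_Q$ to
prove that a center of mass exists. As noted in \cite{G}, the series can
also be replaced by an appeal to the more general Jacobi-field estimates
of \cite{K}, and the curvature term in (\ref{voc}) is dual to the
identity $(J-tJ')'=tRJ$ familiar from such estimates. Inhomogeneous
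Jacobi equations are a standard tool, used for example by Kaul
\cite{Kaul} and Lezcano-Casado \cite{LC} to bound second derivatives of
the exponential map. Ghirardelli, Owren and Celledoni \cite{GOC} study
non-expansiveness of $\Psi_Y$ in constant curvature through the same
Jacobi field as ours. Convergence theorems with different hypotheses and
conclusions are due to Ferreira and Svaiter \cite{FS} for Newton's
method, and to Le \cite{Le} and Afsari, Tron and Vidal \cite{ATV} for
averaging. We do not claim to improve on the radii in \cite{ATV}.

The contraction theorem is proved in \S\ref{zvf}. In \S\ref{com}, which
can be read almost independently, we treat averaging and define $D_*$
and the primary center of mass. The appendix (\S\ref{app}) contains the
examples that force the two corrections.

\section{Zeroes of Vector Fields}\label{zvf}

The manifold $M$ is connected but need not be complete. We write $d$ for
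its distance function, $d_U$ for the infimum of lengths of paths in $U$,
$B_\rho(p)$ for an open ball, and $\rinj(U)$ for the infimum over $U$ of
the injectivity radius. A set is {\em convex} if any two of its points
are joined by a unique minimal geodesic of $M$, and this geodesic lies in
the set. Vector fields $Y$ and $X$ are $C^1$ and $C^2$ respectively, on a
neighborhood of the set in question. Norms of linear maps are operator
norms. The {\em step} at $p$ is the geodesic $t\mapsto\exp_p(tY_p)$,
$0\le t\le1$.

Given curvature bounds $\delta\le\Delta$, put
$|K|=\max(|\delta|,|\Delta|)$. The special functions of \cite{G} are
\begin{align*}
\phi_-(x)&=\int_0^1ux\sinh(ux)\,du=\cosh x-\frac{\sinh x}{x},\\
\phi_+(x)&=\int_0^1ux\sin(ux)\,du=\frac{\sin x}{x}-\cos x,
\end{align*}
and $C_1(\delta,r)$, which is $1$ for $\delta\ge0$ and
$\sinh(|\delta|^{1/2}r)/(|\delta|^{1/2}r)$ for $\delta<0$. All such
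expressions are extended to $0$ by continuity. Clearly $\phi_-$ and
$C_1(\delta,\cdot)$ are nondecreasing on $[0,\infty)$, and
$\phi_+\le\phi_-$. The function $\phi_+$ increases on
$[0,3\pi/4]$.\footnote{The function
$x^2\phi_+'(x)=(x^2-1)\sin x+x\cos x$ vanishes at $0$ and is positive at
$3\pi/4$. Its derivative $x\sin x\,(1+x\cot x)$ changes sign just once in
between, from $+$ to $-$.}

We use one comparison theorem, the textbook form of Rauch's (\cite{CE},
Chapter 1).

\begin{theorem}[Rauch]\label{rauch}
Let $\gamma:[s,t]\to M$ be a geodesic of speed at most $r$ without
conjugate points, along which the sectional curvatures are at least
$\delta$. Every Jacobi field $W$ along $\gamma$ with $W(s)=0$ satisfies
\[
\|W(t)\|\le(t-s)\,C_1(\delta,(t-s)r)\,\|W'(s)\|.
\]
\end{theorem}

\begin{prop}\label{deriv}
Let $\|Y_p\|\le\e_0$ and $\|(\na Y+I)_p\|\le\e_1$. Suppose that the step
at $p$ exists and has no pair of conjugate points, and that the
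sectional curvatures along it lie in $[\delta,\Delta]$. Put
$x=|K|^{1/2}\e_0$ and
\begin{equation}\label{kappa}
\kappa=\phi_-(x)+C_1(\delta,\e_0)\,\e_1 .
\end{equation}
Then the maps $F_t=\Psi_{tY}$ satisfy
\begin{equation}\label{ft}
\|(F_t)_{*p}\|\le1-t+t\kappa\qquad(0\le t\le1).
\end{equation}
If $M$ is locally symmetric, $\delta\ge0$ and $x\le3\pi/4$, then
$\|(F_1)_{*p}\|\le\phi_+(x)+\e_1$.
\end{prop}

\begin{proof}
Identify the tangent spaces along the step $\gamma$ by parallel
transport, and let $v\in T_pM$ be a unit vector. The steps at nearby
points are geodesics, so $J(t)=(F_t)_{*p}v$ is a Jacobi field:
\[
J''+RJ=0,\qquad J(0)=v,\qquad J'(0)=\na_vY .
\]
Here $R(t)={\rm Riem}(\cdot,\gamma')\gamma'$ is symmetric, so
$\|R(t)\|\le x^2$. The difference $E=J-(1-t)v$ satisfies
\[
E''+RE=-(1-t)Rv,\qquad E(0)=0,\qquad E'(0)=(\na Y+I)v .
\]
Let $S(t,s)w$ be the value at time $t$ of the Jacobi field that vanishes
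at time $s$ with derivative $w$. By variation of constants,
\begin{equation}\label{voc}
J(t)=(1-t)v+S(t,0)(\na Y+I)v-\int_0^t(1-s)\,S(t,s)R(s)v\,ds .
\end{equation}
Write $u=1-s$. Since $t-s\le tu$, Theorem \ref{rauch} gives
$\|S(t,s)\|\le tu\,C_1(\delta,u\e_0)$. Therefore
\begin{equation}\label{sharper}
\|J(t)\|\le1-t+t\,C_1(\delta,\e_0)\,\e_1
+t\int_0^1u^2x^2\,C_1(\delta,u\e_0)\,du .
\end{equation}
As $\delta\ge-|K|$, the integrand is at most $ux\sinh(ux)$. This proves
(\ref{ft}).

In the locally symmetric case $R$ is constant, so $R=L^2$ with $L$
symmetric and $0\le L\le xI$. Then $S(1,s)R=L\sin(uL)$, and for $t=1$
the integral in (\ref{voc}) equals $\phi_+(L)v$. Its norm is at most
$\phi_+(x)$.
\end{proof}

\begin{theorem}\label{main}
Let $U\subset M$ and assume one of the following.

\smallskip
{\em Case 1.} On $U$ we have $\|Y\|\le\e_0<\rinj(U)$ and
$\|\na Y+I\|\le\e_1$.

\smallskip
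{\em Case 2.} On $U$ we have $\|(\na X)^{-1}\|\le k_1^{-1}$,
$\|\na\na X\|\le k_2$ and $\|X\|\le\e<k_1\rinj(U)$. In this case put
$Y=-(\na X)^{-1}X$, $\e_0=\e k_1^{-1}$ and $\e_1=k_2k_1^{-2}\e$.

\smallskip\noindent
Let $F=\Psi_Y$, and define $\kappa$ by {\rm(\ref{kappa})}.

\smallskip
{\rm(a)} We have $\|F_{*p}\|\le\kappa$ at each $p\in U$ along whose step
the sectional curvatures lie in $[\delta,\Delta]$. If all $p\in U$ have
this property and $\kappa<1$, then $F:(U,d_U)\to(M,d)$ is a contraction
with constant $\kappa$.

\smallskip
{\rm(b)} The fixed points of $F$ are the zeroes of $Y$ (in Case 2, of
$X$). If $\e_1<1$, in particular if $\kappa<1$, no geodesic in $U$ joins
two distinct zeroes; so there is at most one if $U$ is convex.

\smallskip
{\rm(c)} Suppose that $U$ is a ball $B=B_\rho(p_0)$, that the sectional
curvatures on $B$ lie in $[\delta,\Delta]$, and that
\[
\|Y(p_0)\|<(1-\kappa)\rho .
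\]
(In Case 2 it suffices that $\|X(p_0)\|<(1-\kappa)k_1\rho$.) Then $F$
preserves $B$, $\|F_*\|\le\kappa$ on $B$, and $F$ has exactly one fixed
point in $B$. This point is $\lim_{n\to\infty}F^n(q)$ for every $q\in B$.

\smallskip
{\rm(d)} If $M$ is locally symmetric with sectional curvatures in
$[0,\Delta]$, and $\Delta^{1/2}\e_0\le3\pi/4$, all of the above holds
with $\kappa=\phi_+(\Delta^{1/2}\e_0)+\e_1$.
\end{theorem}

For a ball inside a larger domain one applies (c) with the bounds valid
on the ball, which gives the constant written $\kappa(F|_B)$ in
\cite{G}.

\begin{proof}
In Case 2, differentiating $(\na X)Y=-X$ gives
\[
(\na Y+I)v=-(\na X)^{-1}(\na_v\na X)Y,
\]
so the hypotheses of Case 1 hold. Since $\e_0<\rinj(U)$, every step
extends to a longer minimal geodesic, and hence has no pair of conjugate
points.

(a) Take $t=1$ in (\ref{ft}) and integrate along paths in $U$.

(b) The first claim holds because $d(p,F(p))=\|Y_p\|$. Along a
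nonconstant geodesic $c$ in $U$,
\begin{equation}\label{mono}
\langle Y,c'\rangle'=\langle\na_{c'}Y,c'\rangle\le-(1-\e_1)\|c'\|^2<0,
\end{equation}
so $Y$ vanishes at most once.

(c) Put $a=\|Y(p_0)\|$, and note that $\kappa<1$. Join $p_0$ to $q\in B$
by a path $c:[0,1]\to B$ of length $\ell<\rho$. Fix $s$, and suppose that
the step at $c(s')$ lies in $B$ for all $s'<s$. Following the step at
$p_0$ up to time $t$, and then the path $F_t\circ c$, we get from
(\ref{ft})
\[
d(p_0,F_t(c(s)))\le ta+(1-t+t\kappa)\ell<\rho\qquad(0\le t\le1).
\]
So the step at $c(s)$ lies in $B$ too. Thus the closed set of those $s$
whose step leaves $B$ has no least element, and is empty. By (a), then,
\begin{equation}\label{inv}
\|F_{*q}\|\le\kappa\quad\mbox{and}\quad
d(p_0,F(q))\le a+\kappa\,d(p_0,q)<\rho\qquad(q\in B).
\end{equation}

Hence $F$ maps paths in $B$ to paths in $B$ at most $\kappa$ times as
long, and
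\[
d(F^n(q),F^n(q'))\le2\rho\kappa^n\qquad(q,q'\in B).
\]
Taking $q'=F(q)$ shows that each orbit is Cauchy. Its tail lies in a
compact ball because $\rinj(B)>0$, so it converges in $M$, and the limit
does not depend on $q$. By (\ref{inv}) the orbit of $p_0$ stays within
$a/(1-\kappa)<\rho$ of $p_0$. The common limit therefore lies in $B$,
and is the only fixed point there.

(d) Use the last assertion of Proposition \ref{deriv} in (a). The
curvature bounds now hold everywhere, so (\ref{inv}) is immediate, and
the rest is unchanged.
\end{proof}

\begin{remark}
Theorem \ref{qual} follows from Case 2, since $\kappa\to0$ as $\e/k_1$
and $k_2/k_1$ tend to $0$.
\end{remark}

\begin{remark}
Inequality (\ref{sharper}) is slightly better than Groisser's bound. In
nonnegative curvature it gives the constant $\frac13\Delta\e_0^2+\e_1$,
with no symmetry assumption. Note also that Rauch's bound cannot be
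avoided in any proof: taking $(\na Y)_p=\lambda I$ in (a) and letting
$\lambda\to\infty$ gives back $\|(\exp_p)_{*Y_p}\|\le C_1(\delta,\e_0)$.
\end{remark}

\section{Constructing the center of mass}\label{com}

If one wants only an invariant ball and convergence, there is an
argument in which curvature does not appear.

\begin{prop}\label{barrier}
Let $B=B_\rho(p_0)$, with $\rho<\rinj(p_0)$ and $\overline B$ convex, and
let $\nu$ be the outward unit normal of $\partial B$. Suppose that
$\|Y\|\le\e_0$ and $\|\na Y+I\|\le\e_1<1$ on $\overline B$, and that
\begin{equation}\label{inward}
\langle Y,\nu\rangle<-\e_0\e_1\quad\mbox{on }\partial B .
\end{equation}
Then the step at each point of $B$ exists and lies in $B$, the field $Y$
has exactly one zero $\bar p$ in $\overline B$, and
\[
d(\Psi_Y^n(p),\bar p)\le\frac{\e_1^n}{1-\e_1}\,\|Y_p\|\qquad(p\in B).
\]
\end{prop}

\begin{proof}
Along the step $\gamma$ at $p\in B$, the field $Y-(1-t)\gamma'$ vanishes
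at $t=0$ and has covariant derivative $(\na Y+I)\gamma'$. So as long as
$\gamma$ remains in the compact set $\overline B$,
\begin{equation}\label{along}
\|Y_{\gamma(t)}-(1-t)\gamma'(t)\|\le t\e_1\|Y_p\| .
\end{equation}
If $\gamma$ first met $\partial B$ at a time $t\le1$, we would have
$\langle\gamma',\nu\rangle\ge0$ there, and hence
$\langle Y,\nu\rangle\ge-\e_0\e_1$, contrary to (\ref{inward}). Thus the
whole step exists and lies in $B$.

For $t=1$, (\ref{along}) says that each step is at most $\e_1$ times as
long as the one before. So the orbit converges at the stated rate, and
$Y$ vanishes at its limit. Uniqueness follows from (\ref{mono}).
\end{proof}

\begin{remark}
Put $a=\|Y(p_0)\|$. Integration along radii gives
$\|Y\|\le a+(1+\e_1)\rho$ and $\langle Y,\nu\rangle\le a-(1-\e_1)\rho$.
Hence the proposition applies whenever $\e_1\le1/3$ and $a<\rho/6$. On
small balls this proves the second half of Theorem \ref{qual} without
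Jacobi fields.
\end{remark}

We now take up the setting of \cite{G}, \S4. Let $V=B_{r_1}(p_0)$ be a
convex ball that is {\em regular}: $r_1<\rinj(p_0)$, and the supremum of
the sectional curvatures on $V$ is less than $(\pi/2r_1)^2$. With
$y=|\lambda|^{1/2}r$, let $h(\lambda,r)$ be $y\cot y$ for $\lambda\ge0$
and $y\coth y$ for $\lambda<0$.

We recall the standard Hessian comparison (\cite{K}; \cite{S}, Chapter
IV). For $p,q\in V$, the vector $\exp_p^{-1}(q)$ is smooth in $(p,q)$
and is minus the gradient at $p$ of $\frac12d(\cdot,q)^2$. The Hessian
of this function has eigenvalue $1$ in the direction of the segment
$pq$. If the curvatures along the segment lie in $[\delta,\Delta]$, and
$\Delta\,d(p,q)^2<\pi^2$, its other eigenvalues lie between
$h(\Delta,d(p,q))$ and $h(\delta,d(p,q))$. In particular the function
$r=d(p_0,\cdot)$ is convex on $V$.

As in \cite{G}, a set $W$ is {\em strongly convex} if each $p\in W$ is
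joined to each $q\in\overline W$ by a unique minimal geodesic, which
lies in $W$ except possibly for $q$. The balls $B_\rho(p_0)$ with
$\rho<r_1$ are strongly convex, and have convex closures, because $r$ is
convex. Let ${\rm ohull}(Q)$ be the intersection of all open strongly
convex sets containing $Q$. If $Y_Q$ has exactly one zero in
${\rm ohull}(Q)$, that zero is the {\em primary} center of mass.

\begin{theorem}\label{avg}
Let $0\le D<\rho<r_1$, and let $\mu$ be a probability measure on a set
$Q\subset\{r\le D\}$. Suppose that the sectional curvatures on
$B=B_\rho(p_0)$ lie in $[\delta,\Delta]$, where
$\Delta(\rho+D)^2<\pi^2$, and put
\[
\psi=\max_{\lambda\in\{\delta,\Delta\}}|1-h(\lambda,\rho+D)| .
\]
Assume that
\begin{equation}\label{cond}
(\rho+D)\,\psi<\rho-D .
\end{equation}
Then $\Psi_Q$ preserves $B$, the field $Y_Q$ has exactly one zero
$\bar q$ in $\overline B$, and
$d(\Psi_Q^n(p),\bar q)\le\psi^n\|Y_Q(p)\|/(1-\psi)$ for all $p\in B$.
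Moreover $d(p_0,\bar q)\le D$, and $\bar q$ is the primary center of
mass.
\end{theorem}

\begin{proof}
On $\overline B$ we have $\|Y_Q\|\le\rho+D$ and, by Hessian comparison,
$\|\na Y_Q+I\|\le\psi<1$. For $p\ne p_0$, convexity of $r$ gives
$\langle\exp_p^{-1}(q),{\rm grad}\,r\rangle\le r(q)-r(p)$, whence
\[
\langle Y_Q,{\rm grad}\,r\rangle\le D-r .
\]
So $Y_Q$ has no zero where $r>D$, and (\ref{cond}) implies
(\ref{inward}). Proposition \ref{barrier} now gives everything except
that $\bar q$ is primary.

Since ${\rm ohull}(Q)\subset B$, it remains to show that $\bar q$ lies in
every open strongly convex $W\supset Q$. Replacing $W$ by $W\cap B$, we
may assume $W\subset B$. Let $z$ minimize
$\frac12\int d(\cdot,q)^2d\mu(q)$ on $\overline W$. Differentiating
along the segment from $z$ to $q\in Q$ gives
$\langle Y_Q(z),\exp_z^{-1}(q)\rangle\le0$. Integrating over $q$, we find
that $Y_Q(z)=0$, so $z=\bar q$.

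Suppose $z\in\partial W$. We use the usual supporting half-space
argument (cf.\ \cite{CG}, \S1). Prolong slightly past $z$ a short segment
from a point of $W$ to $z$. By strong convexity this produces points
$y_k\notin\overline W$ tending to $z$. Let $z_k$ be a point of
$\overline W$ nearest to $y_k$, and $\xi_k$ the unit vector at $z_k$
pointing to $y_k$. By first variation,
$\langle\exp_{z_k}^{-1}(w),\xi_k\rangle\le0$ for all $w\in W$. A
subsequential limit $\xi\in T_zM$ satisfies
$\langle\exp_z^{-1}(w),\xi\rangle\le0$, and the inequality is strict
because $W$ is open. Thus $\langle Y_Q(z),\xi\rangle<0$, a
contradiction.
\end{proof}

The hypothesis used in \cite{G} in place of (\ref{cond}) is
\begin{equation}\label{old}
D<\bigl(1-\phi-C_1(\delta,\rho+D)\,\psi\bigr)\rho,\qquad
\phi=\phi_\pm(|K|^{1/2}(\rho+D)),
\end{equation}
where $\phi_+$ is allowed only in the locally symmetric case, with
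$\delta\ge0$ and argument at most $3\pi/4$. Groisser's $D_{\rm crit}$ is
the supremum of the $D$ for which some admissible $\rho$ satisfies
(\ref{old}), and his radii $\rho_1,\rho_3$ are the infimum and supremum
of these $\rho$.

\begin{lemma}\label{compare}
Inequality {\rm(\ref{old})} implies {\rm(\ref{cond})}.
\end{lemma}

\begin{proof}
We claim that $\psi(1-\psi)\le\phi$. Let $\lambda$ attain the maximum
defining $\psi$, and let $y=|\lambda|^{1/2}(\rho+D)$. If $\lambda<0$,
then $\psi\le\psi\,y^{-1}\sinh y=\phi_-(y)\le\phi$. If $\lambda\ge0$,
then
\[
1-\psi=y\cot y\le1-y^2/3\le y^{-1}\sin y,
\]
so $\psi(1-\psi)\le\psi\,y^{-1}\sin y=\phi_+(y)\le\phi$. This proves the
claim. Now (\ref{old}) gives $D<(1-\psi)\rho$, hence
$\psi D\le\phi\rho$, and so $(\rho+D)\psi\le(\psi+\phi)\rho<\rho-D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{avgcor}]
Let $p_0\in Q$ have convexity radius at least $r_1$. As in \cite{G},
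\S4, this is understood to mean that the smaller balls about $p_0$ are
convex and lie within the injectivity radius. If $\Delta>0$, replace
$r_1$ by $\min(r_1,\frac\pi2\Delta^{-1/2})$, so that these balls are
also regular. Let $D_*$ be the supremum of the $D$ for which
(\ref{cond}) holds with some $\rho<r_1$. It is positive because
$\psi=O((\rho+D)^2)$, and $D_*\ge D_{\rm crit}$ by Lemma \ref{compare}.
Since (\ref{cond}) persists when $D$ decreases, Theorem \ref{avg}
applies with $D={\rm diam}(Q)$ and with $V$ slightly larger than $B$.
\end{proof}

\begin{remark}
Under (\ref{old}) the steps lie in $B$ and are too short to contain
conjugate points. So Proposition \ref{deriv} also recovers the
contraction constant $\phi+C_1(\delta,\rho+D)\psi$ of \cite{G}, Theorem
4.8, on $B$. A contraction of $B$ that preserves a smaller concentric
ball preserves all the balls in between, so the whole range
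$\rho_1<\rho<\rho_3$ of that theorem is covered. We do not revisit its
variants that assume ``tethering'' or that bound only $\|Y_Q(p_0)\|$.
\end{remark}

\begin{remark}
For $\delta=0$, $\Delta=1$ and $r_1\ge\pi/2$, condition (\ref{cond})
reads $2D<x^2\cot x$, where $x=\rho+D$. Taking $x=1$ gives $D_*>0.32$,
against $D_{\rm crit}\approx0.284$ (\cite{G}, Remark 6.1). For the single
orbit starting at $p_0$, Theorem 5.3 of \cite{G} allows $D$ up to about
$0.395$.
\end{remark}

\section{Appendix}\label{app}

Both examples satisfy the hypotheses of Case 1 of \cite{G}, Theorem 2.8,
as printed.

\begin{example}[Curvature bounds on $U$ alone do not bound $F_*$]
Give ${\bf R}^2$ the metric $dx^2+f(x)^2dy^2$, where $f$ is smooth,
$f=1$ for $x\le0$, and $f''>0$ for $x>0$. This metric is complete with
curvature $-f''/f\le0$, so the injectivity radius is infinite. Let $U$
be the disk of radius $1/2$ about $p=(-1,0)$, and let $Y=(1-x,-y)$. On
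$U$ the metric is flat and $\na Y=-I$, so the printed bound would give
$F_{*p}=0$.

However, the step at $p$ is $(2t-1,0)$. The Jacobi field with
$v=\partial_y$ is $j(t)$ times the unit normal, where $j''=4(f''/f)j$,
$j(0)=1$ and $j'(0)=-1$. Thus $j=1-t$ until $t=1/2$, after which $j$ is
strictly convex as long as it is positive. Hence $j>1-t$ on $(1/2,1]$,
and $\|F_{*p}v\|=j(1)>0$.
\end{example}

\begin{example}[Connectedness of $U$ does not give uniqueness]
In the Euclidean plane with polar coordinates $(r,\theta)$, let
$U=\{3/4<r<2,\ |\theta|<\pi\}$. Let $F(p)$ be the point with Cartesian
coordinates $(0,2\theta/\pi)$, and let $Y_p=F(p)-p$. Then $F=\Psi_Y$ and
\[
\|\na Y+I\|=\frac{2}{\pi r}\le\frac{8}{3\pi}<1,
\]
so $F$ is a contraction from $(U,d_U)$ to the plane. It fixes both
$(0,1)$ and $(0,-1)$.
\end{example}

\end{document}
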